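\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\coker}{coker}
\newcommand{\K}{\mathsf K}
\newcommand{\Rop}{R^{\mathrm{op}}}
\newcommand{\FP}{\mathrm{FP}_\infty}
\newcommand{\m}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Homotopy categories of projectives]{Compact generation and dualizability of homotopy categories of projectives}
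\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rings $R$ whose homotopy category of projective modules is compactly generated. The condition is that every bounded above complex of finitely generated projective modules can be approximated by such complexes with bounded cohomology. We also determine when this category is dualizable, and show that the two properties differ. For countable rings, compact generation is a complete coanalytic property, so no list of first-order axioms can replace our criterion.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For a ring $R$, the derived category can be identified with a full subcategory of the homotopy category $\K(\Proj R)$ of unbounded complexes of projective left modules. The larger category retains information on the singularities of $R$. For example, if $R$ is commutative Noetherian with a dualizing complex, then $\K(\Proj R)$ is equivalent to the homotopy category of injectives, and on compact objects this equivalence is Grothendieck duality \cite{IK}. Results of this kind depend on having enough compact objects.

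J{\o}rgensen \cite{Jor} proved that $\K(\Proj R)$ is compactly generated if $R$ is coherent and flat modules have finite projective dimension. Neeman \cite{Nee} showed that right coherence suffices. He also described the compact objects over an arbitrary ring, proved that $\K(\Proj R)$ is always well generated, and gave a ring for which it is not compactly generated \cite[Example 7.16]{Nee}. Coherence is not necessary, as any noncoherent ring of finite global dimension shows. This leaves the following problem:
\begin{quote}
\emph{For which rings $R$ is $\K(\Proj R)$ compactly generated?}
\end{quote}
A second problem comes from continuous $K$-theory, which is defined for the larger class of \emph{dualizable} categories \cite{Ef1}: for which rings is $\K(\Proj R)$ dualizable? For homotopy categories of injectives, a sufficient condition was recently given by Efimov \cite{Ef2}.

We solve both problems for arbitrary rings. The answers are phrased in terms of \emph{pseudo-coherent} complexes, that is, bounded above complexes of finitely generated projective right modules. A ring is right coherent exactly when the standard t-structure restricts to such complexes. We show that compact generation requires only \emph{approximate} truncations. A uniform version of this condition is Neeman's notion of a noetherian triangulated category \cite{Nee2}, introduced for a different purpose. The uniform version turns out to be strictly stronger (Remark \ref{rem:uniform}).

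\subsection*{Structure of the paper}
In \S\ref{sec:prelim} we fix notation and recall the results of Neeman, Benson--Goodearl and Krause on which the proofs rely. In \S\ref{sec:approx} we prove two approximation lemmas and introduce our conditions on $R$. The main results are proved in \S\ref{sec:main}.

Call a morphism $f\colon C\to C'$ of pseudo-coherent complexes an \emph{$n$-equivalence} if $H^i(f)$ is invertible for $i\geq n$. Call it \emph{eventually null} if, for some $m$, it annihilates every morphism to $C$ from a pseudo-coherent complex concentrated in degrees $\leq -m$.

\begin{theorem*}[see Theorems \ref{thm:compact} and \ref{thm:dual}]
Let $R$ be any ring.
\begin{enumerate}
\item $\K(\Proj R)$ is compactly generated if and only if every pseudo-coherent complex admits, for every $n$, an $n$-equivalence to a pseudo-coherent complex with bounded cohomology.
\item $\K(\Proj R)$ is dualizable if and only if every pseudo-coherent complex admits, for every $n$, an eventually null $n$-equivalence to a pseudo-coherent complex.
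\end{enumerate}
\end{theorem*}

In \S\ref{sec:examples} we apply the criteria. We decide compact generation for the radical square zero algebra of an arbitrary quiver (Theorem \ref{thm:quiver}), and give a commutative ring for which $\K(\Proj R)$ is dualizable but not compactly generated (Example \ref{ex:valuation}). The first criterion quantifies over infinite sequences of matrices. Appendix \ref{app} shows that this is unavoidable: the countable rings which satisfy it do not form a Borel set.

\section{Preliminaries on homotopy categories}\label{sec:prelim}

We fix an associative unital ring $R$. Complexes are cohomologically graded, and unadorned tensor products are taken over $R$.

\subsection{Basics}
We write $\proj R$ and $\proj\Rop$ for the categories of finitely generated projective left and right modules. A \emph{pseudo-coherent complex} is an object of $\K^-(\proj\Rop)$, and $\K^{-,b}(\proj\Rop)$ is the full subcategory of those with bounded cohomology. The functor $(-)^*=\Hom_R(-,R)$ gives a duality between $\K^-(\proj\Rop)$ and the full subcategory $\K^+(\proj R)$ of $\K(\Proj R)$.

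If $C$ is pseudo-coherent and $H^i(C)=0$ for $i>j$, then $C$ is homotopy equivalent to a pseudo-coherent complex concentrated in degrees $\leq j$. In particular, $H^j(C)$ is finitely generated.

For a complex $X$ and an integer $m$, we set
\[
\Omega^mX=\coker(X^{-m-1}\to X^{-m}),\qquad
\tau_{\geq -m}X=(0\to\Omega^mX\to X^{-m+1}\to\cdots).
\]
If $F$ is a projective resolution of a module $N$, then $\Omega^0F=N$, and $\Omega^mF$ is an $m$-th syzygy of $N$.

Let $T$ be a bounded complex of right modules. The functor $P\mapsto H^0(T\otimes P)$ on $\K(\Proj R)$ is homological and preserves coproducts. For pseudo-coherent $C$ we have $T\otimes C^*\cong\Hom^\bullet(C,T)$, and hence a natural isomorphism
\begin{equation}\label{eq:tensorhom}
H^0(T\otimes C^*)\cong\Hom_{\K}(C,T).
\end{equation}

These functors detect zero objects, by the following theorem.

\begin{theorem}[{\cite[Theorem 8.6 and Remark 2.15]{Nee}, see also \cite{BG}}]\label{thm:pure}
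Let $P\in\K(\Proj R)$. If $N\otimes P$ is acyclic for every right module $N$, then $P$ is contractible.
\end{theorem}

\subsection{Compact objects}
A module is \emph{of type $\FP$} if it has a resolution by finitely generated projectives. These modules are closed under direct summands and under kernels of epimorphisms between them. A bounded complex of right modules of type $\FP$ receives a quasi-isomorphism from an object of $\K^{-,b}(\proj\Rop)$.

\begin{theorem}[{\cite[Proposition 7.12]{Nee}}]\label{thm:compacts}
Up to isomorphism, the compact objects of $\K(\Proj R)$ are the complexes $B^*$ with $B\in\K^{-,b}(\proj\Rop)$.
\end{theorem}

The next computation goes back to \cite{Jor}.

\begin{lemma}\label{lem:jor}
Let $B$ be a resolution of a right module $M$ by finitely generated projectives. Then $\Hom_\K(B^*,P[i])\cong H^i(M\otimes P)$ for all $P\in\K(\Proj R)$.
\end{lemma}
\begin{proof}
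The complex $\Hom^\bullet(B^*,P)$ is the product totalization of the double complex $B^{-j}\otimes P^l$. For each $l$, the sequence
\[
\cdots\to B^{-1}\otimes P^l\to B^0\otimes P^l\to M\otimes P^l\to0
\]
is exact. So the product totalization of the augmented double complex is acyclic: a primitive of a cycle is constructed one component at a time, starting at $j=0$.
\end{proof}

We also need a general property of homology theories.

\begin{proposition}[{\cite[\S2]{Kra}}]\label{prop:krause}
Let $H$ be a coproduct-preserving homological functor from a compactly generated triangulated category to abelian groups. Every element of $H(X)$ is in the image of $H(G)\to H(X)$ for some morphism $G\to X$ with $G$ compact.
\end{proposition}

\subsection{Dualizable categories}\label{sub:dualizable}
A morphism $X\to Y$ in a presentable stable $\infty$-category is \emph{compact} if, for every morphism from $Y$ to a filtered colimit $\varinjlim Z_\lambda$, the composite $X\to\varinjlim Z_\lambda$ factors through some $Z_\lambda$. Compact morphisms form an ideal. We use two facts from \cite[\S1]{Ef1}.
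\begin{itemize}
\item[(D1)] If the category is generated by colimits of sequences $X_1\to X_2\to\cdots$ of compact morphisms, then it is dualizable.
\item[(D2)] If the category is dualizable, then every object $X$ is a filtered colimit $\varinjlim X_\lambda$ in which all the morphisms $X_\lambda\to X$ are compact.
\end{itemize}
When we speak of colimits or dualizability in $\K(\Proj R)$, we refer to the dg nerve of the dg-category of complexes of projectives. It is presentable because $\K(\Proj R)$ is well generated; see \cite[Theorem 1.1]{Nee} and \cite[\S1.4.4]{Lur}.

\section{Approximations}\label{sec:approx}

\subsection{Approximating unbounded complexes}
The following lemma is a variant of arguments in \cite{Nee}.

\begin{lemma}\label{lem:factor}\hfill
\begin{enumerate}
\item Let $T$ be a bounded complex of right modules and let $P\in\K(\Proj R)$. Every class in $H^0(T\otimes P)$ comes from $H^0(T\otimes Q)$ along some morphism $Q\to P$ with $Q\in\K^+(\proj R)$. If $T$ is a module, $Q$ can be chosen in degrees $\geq0$.
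\item Let $Q\in\K^+(\proj R)$ and let $Y$ be a complex of flat modules. A chain map $y\colon Q\to Y$ which vanishes in degrees $<e$ factors through a complex of finitely generated free modules concentrated in degrees $\geq e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) After adding a contractible complex, we may assume that each $P^j$ is free with a chosen basis. A cycle $z\in T\otimes P$ involves finitely many basis elements. Start in the lowest degree in which one occurs. Let $Q^j$ be spanned by the basis elements of $P^j$ which occur in $z$ or in $d(Q^{j-1})$. Then $Q$ is a degreewise split subcomplex of $P$, and $z$ is a cycle of $T\otimes Q$.

(2) We construct a complex $Q'$ and a factorization $Q\xrightarrow{a}Q'\xrightarrow{b}Y$, with $Q'^j=0$ for $j<e$. Suppose that this has been done in degrees $<j$. Let $L$ be the quotient of $Q^j\oplus Q'^{j-1}$ by the elements
\[
(dq,-aq)\quad(q\in Q^{j-1}),\qquad (0,dq')\quad(q'\in Q'^{j-2}).
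\]
The map $(y,db)$ induces $L\to Y^j$. Since $L$ is finitely presented and $Y^j$ is flat, this map factors through a finitely generated free module $Q'^j$. The factorization defines $a$, $b$ and the differential in the next degree.
\end{proof}

By Theorem \ref{thm:pure} and Lemma \ref{lem:factor}(1), the objects of $\K^+(\proj R)$ generate $\K(\Proj R)$.

\subsection{Approximating truncations}
Recall that $f$ is an \emph{$n$-equivalence} if $H^i(f)$ is invertible for all $i\geq n$.

\begin{lemma}\label{lem:improve}
Let $f\colon C\to B$ be a morphism of pseudo-coherent complexes. Assume that the projection $\pi\colon C\to\tau_{\geq n}C$ factors through $f$ up to homotopy. Then there is a morphism $v\colon B\to B'$ of pseudo-coherent complexes, with perfect cone, such that $vf$ is an $n$-equivalence.
\end{lemma}
\begin{proof}
Write $\pi=gf$. For $i\geq n$, the map $H^i(f)$ is injective and $H^i(g)$ is a retraction. Suppose that $f$ is not an $n$-equivalence, and let $j\geq n$ be maximal such that $H^j(f)$ is not surjective. The cone of $f$ has no cohomology above degree $j$. Its $j$-th cohomology is
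\[
\coker H^j(f)\cong\ker H^j(g),
\]
which is therefore finitely generated.

Choose $u\colon R^r[-j]\to B$ whose image in cohomology is $\ker H^j(g)$. Then $gu$ is null-homotopic, so $g$ extends to the cone $B_1$ of $u$. The composite $C\to B_1$ is a $j$-equivalence through which $\pi$ still factors. Repeating this step finitely many times gives $B'$.
\end{proof}

\begin{definition}\label{def:approx}
The ring $R$ is \emph{right approximately coherent} if, for every pseudo-coherent complex $C$ concentrated in nonpositive degrees, the chain map $C\to H^0(C)$ factors through a bounded complex of modules of type $\FP$.
\end{definition}

\subsection{Eventually null morphisms}

\begin{definition}
A morphism $f\colon C\to C'$ of pseudo-coherent complexes is \emph{eventually null} if there is an integer $m$, called a \emph{bound} for $f$, with the following property. For every $u\colon E\to C$ with $E$ pseudo-coherent and concentrated in degrees $\leq-m$, the composite $fu$ is null-homotopic.
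\end{definition}

Eventually null morphisms form an ideal of $\K^-(\proj\Rop)$.

\begin{proposition}\label{prop:compactmaps}
A morphism $f\colon C\to C'$ of pseudo-coherent complexes is eventually null if and only if $f^*\colon C'^*\to C^*$ is a compact morphism of $\K(\Proj R)$.
\end{proposition}
\begin{proof}
Suppose that $f$ is not eventually null. For each $m\geq0$, choose $u_m\colon E_m\to C$ with $E_m$ in degrees $\leq-m$ and $fu_m\neq0$. In each degree only finitely many $E_m^*$ are nonzero, so the $u_m^*$ define a morphism $C^*\to\bigoplus_mE_m^*$. All components of its composite with $f^*$ are nonzero. That composite does not factor through a finite subsum, so $f^*$ is not compact.

Conversely, let $m$ be a bound for $f$, and let $y\colon C^*\to Z=\varinjlim Z_\lambda$ be a morphism to a filtered colimit. Put $T=\tau_{\geq-m}C$. By \eqref{eq:tensorhom}, the projection defines a class $\pi\in H^0(T\otimes C^*)$. The functor $T\otimes-$ is exact and preserves coproducts, so it preserves all colimits. Thus $y_*\pi$ comes from $H^0(T\otimes Z_\lambda)$ for some $\lambda$. Let $P$ be the cone of $Z_\lambda\to Z$ and let $y'\colon C^*\to P$ be the induced morphism. Then $y'_*\pi=0$.

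The projection $C\to T$ induces a surjection of complexes $\Hom^\bullet(C^*,P)\to T\otimes P$, which takes the class of $y'$ to $y'_*\pi$. So $y'$ is homotopic to a chain map in the kernel of this surjection. Such a map vanishes in degrees $<m$. By Lemma \ref{lem:factor}(2), it factors through $u^*\colon C^*\to E^*$ for some $u\colon E\to C$ with $E$ pseudo-coherent in degrees $\leq-m$. Since $fu=0$, we get $y'f^*=0$. Hence $yf^*$ lifts to $Z_\lambda$.
\end{proof}

\section{The two criteria}\label{sec:main}

\subsection{Compact generation}
The equivalence of (a) and (e) below follows from Neeman's description of the compact objects; compare the use of modules of type $\FP$ in \cite{BGH}. The new conditions are (b), (c) and (d).

\begin{theorem}\label{thm:compact}
The following are equivalent for a ring $R$.
\begin{itemize}
\item[(a)] $\K(\Proj R)$ is compactly generated.
\item[(b)] For every pseudo-coherent $C$ and every $n$, there is an $n$-equivalence $C\to B$ with $B\in\K^{-,b}(\proj\Rop)$.
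\item[(c)] $R$ is right approximately coherent.
\item[(d)] Let $F$ be a projective resolution of a right module, and let $\varphi\colon C\to F$ be a chain map from a pseudo-coherent complex in nonpositive degrees. Then, for some $m\geq0$, the map $\Omega^m\varphi\colon\Omega^mC\to\Omega^mF$ factors through a module of type $\FP$.
\item[(e)] If $P\in\K(\Proj R)$ and $M\otimes P$ is acyclic for every right module $M$ of type $\FP$, then $P$ is contractible.
\end{itemize}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Put $T=\tau_{\geq n}C$. Apply Proposition \ref{prop:krause} to the functor $H^0(T\otimes-)$ and to the class $\pi\in H^0(T\otimes C^*)$ of the projection. By Theorem \ref{thm:compacts}, $\pi$ comes from $H^0(T\otimes B^*)$ along a morphism $f^*\colon B^*\to C^*$, with $B\in\K^{-,b}(\proj\Rop)$. By \eqref{eq:tensorhom}, this says that $\pi$ factors through $f\colon C\to B$. Lemma \ref{lem:improve} turns $f$ into an $n$-equivalence whose target still has bounded cohomology.

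(b)$\Rightarrow$(c). Let $C$ be concentrated in nonpositive degrees, and choose a $0$-equivalence $C\to B$ as in (b). We may assume that $B$ is also concentrated in nonpositive degrees. Choose $m\geq0$ with $H^i(B)=0$ for $i<-m$. Then $\Omega^mB$ is of type $\FP$, and
\[
C\to\tau_{\geq-m}B\to H^0(B)\cong H^0(C)
\]
is the required factorization.

(c)$\Rightarrow$(d). Let $N=H^0(F)$. The composite $C\to F\to N$ factors through $H^0(C)$, hence through a bounded complex of modules of type $\FP$. Resolve that complex by $B\in\K^{-,b}(\proj\Rop)$. Both $C$ and $B$ are bounded above complexes of projectives, so there are chain maps $f\colon C\to B$ and $g\colon B\to F$ and a homotopy $h$ with
\[
\varphi=gf+dh+hd.
\]
Choose $m\geq0$ with $H^i(B)=0$ for $i<-m$. The term $dh$ induces zero on $\Omega^m$, and the map induced by $hd$ factors through $C^{-m+1}$. Thus $\Omega^m\varphi$ factors through $\Omega^mB\oplus C^{-m+1}$, which is of type $\FP$.

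(d)$\Rightarrow$(e). Let $P$ be as in (e). Taking $M=R$ shows that $P$ is acyclic. By Theorem \ref{thm:pure}, and after shifting $P$, it suffices to prove that every class $z\in H^0(N\otimes P)$ is zero, for every right module $N$.

Let $F$ be a projective resolution of $N$. The sequences
\[
0\to\Omega^{m+1}F\to F^{-m}\to\Omega^mF\to0
\]
remain exact after tensoring with $P$, and $F^{-m}\otimes P$ is acyclic. So the iterated connecting maps
\[
\partial^m\colon H^0(N\otimes P)\to H^m(\Omega^mF\otimes P)
\]
are isomorphisms.

By Lemma \ref{lem:factor}(1) and \eqref{eq:tensorhom}, $z$ is represented by chain maps $C\to N$ and $y\colon C^*\to P$, with $C$ pseudo-coherent in nonpositive degrees. Lift the first map to $\varphi\colon C\to F$. We regard $\varphi^{-m}$ as an element of $F^{-m}\otimes(C^*)^m$, and let $x_m\in F^{-m}\otimes P^m$ be its image under $y$. Then $x_0$ lifts a representative of $z$, and
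\[
(d\otimes1)x_{m+1}=\pm(1\otimes d)x_m.
\]
Hence the image $\bar x_m\in\Omega^mF\otimes P^m$ of $x_m$ represents $\pm\partial^mz$.

On the other hand, the projection $C^{-m}\to\Omega^mC$ is a cycle of degree $m$ in $\Omega^mC\otimes C^*$, and $\Omega^m\varphi\otimes y$ takes it to $\bar x_m$. Therefore $\partial^mz$ is in the image of
\[
H^m(\Omega^mC\otimes P)\to H^m(\Omega^mF\otimes P).
\]
For the integer $m$ given by (d), this map factors through $H^m(M\otimes P)=0$, with $M$ of type $\FP$. We conclude that $z=0$.

(e)$\Rightarrow$(a). Choose a resolution $B$ by finitely generated projectives for each isomorphism class of right modules of type $\FP$. The complexes $B^*$ are compact. By Lemma \ref{lem:jor} and (e), they generate.
\end{proof}

\subsection{Dualizability}

\begin{theorem}\label{thm:dual}
The category $\K(\Proj R)$ is dualizable if and only if, for every pseudo-coherent $C$ and every $n$, there is an eventually null $n$-equivalence $C\to C'$ with $C'$ pseudo-coherent.
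\end{theorem}
\begin{proof}
Assume that $\K(\Proj R)$ is dualizable, and put $T=\tau_{\geq n}C$. By (D2), the class $\pi\in H^0(T\otimes C^*)$ lifts along a compact morphism $X\to C^*$. By Lemma \ref{lem:factor}(1), it lifts further along a morphism $B^*\to X$, with $B$ pseudo-coherent. The composite $f^*\colon B^*\to C^*$ is compact, so $f\colon C\to B$ is eventually null by Proposition \ref{prop:compactmaps}. By \eqref{eq:tensorhom}, $\pi$ factors through $f$. Lemma \ref{lem:improve} now gives an $n$-equivalence $vf$, which is again eventually null.

Conversely, assume the condition, and fix a pseudo-coherent $C$. We construct integers $n_1>n_2>\cdots$, $n_k$-equivalences $f_k\colon C\to C_k$, and eventually null morphisms $s_k\colon C_{k+1}\to C_k$ with $s_kf_{k+1}=f_k$.

Put $n_1=0$. Once $n_k$ is chosen, apply the hypothesis twice to obtain eventually null $n_k$-equivalences
\[
C\xrightarrow{u_k}D_k\xrightarrow{v_k}C_k,\qquad f_k=v_ku_k.
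\]
Let $m_k$ be a bound for $u_k$, and choose $n_{k+1}<\min(n_k,-m_k)$. The fibre of $f_{k+1}$ has no cohomology above degree $n_{k+1}$. So its map to $C$ is annihilated by $u_k$, and $u_k=w_kf_{k+1}$ for some $w_k$. We put $s_k=v_kw_k$.

By Proposition \ref{prop:compactmaps}, the morphisms $s_k^*\colon C_k^*\to C_{k+1}^*$ are compact. The $f_k^*$ induce a morphism $\varinjlim_kC_k^*\to C^*$. For any right module $N$ and any $i$, the map
\[
H^i(N\otimes C_k^*)=\Hom_\K(C_k,N[i])\to\Hom_\K(C,N[i])=H^i(N\otimes C^*)
\]
is invertible for large $k$, since $n_k\to-\infty$. Theorem \ref{thm:pure}, applied to the cone, shows that $\varinjlim_kC_k^*\cong C^*$. The objects $C^*$ generate, so (D1) applies.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Sufficient conditions}

\begin{example}
Suppose that every finitely presented right module has a syzygy which is a filtered colimit of modules of type $\FP$. Then $\K(\Proj R)$ is compactly generated.

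Indeed, in condition (d) the map $\varphi$ factors up to homotopy through a projective resolution of the finitely presented module $H^0(C)$. A homotopy changes $\Omega^m\varphi$ only by a map through $C^{-m+1}$. Since $\Omega^mC$ is finitely presented, any map from it to a filtered colimit factors through one of the terms. This covers right coherent rings and rings of finite weak global dimension.
\end{example}

By a theorem of Chase \cite{Cha}, the case $d=0$ of the next hypothesis is right coherence. A related weakening of coherence for dualizable categories is considered in a question in the introduction of \cite{Ef2}.

\begin{proposition}\label{prop:products}
Suppose that there is an integer $d$ such that every product of copies of the left module $R$ has flat dimension at most $d$. Then $\K(\Proj R)$ is dualizable.
\end{proposition}
\begin{proof}
Fix $C$ and $n$, and take $m>d-n$. Let $u_\lambda\colon E_\lambda\to C$ run, up to isomorphism, through all morphisms from pseudo-coherent complexes in degrees $\leq-m$. Their duals give a chain map $C^*\to X=\prod_\lambda E_\lambda^*$.

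The terms of $X$ have flat dimension at most $d$. Hence there is an exact sequence
\[
0\to Y_d\to\cdots\to Y_0\to X\to0
\]
in which the $Y_j$ are complexes of flat modules concentrated in degrees $\geq m$. The total complex $Y$ of $Y_d\to\cdots\to Y_0$ lies in degrees $\geq m-d$. Since $\Hom^\bullet(C^*,-)$ is exact, $C^*\to X$ lifts to $Y$ up to homotopy. By Lemma \ref{lem:factor}(2), the lift factors through the dual of a morphism $u\colon E\to C$, with $E$ pseudo-coherent in degrees $\leq d-m$.

Every $u_\lambda$ factors through $u$ up to homotopy. So the map from $C$ to the cone of $u$ is an eventually null $n$-equivalence, and Theorem \ref{thm:dual} applies.
\end{proof}

The following example uses a flat idempotent maximal ideal, as does Keller's counterexample to the smashing conjecture \cite{Kel}.

\begin{example}\label{ex:valuation}
Let $V$ be a nondiscrete valuation ring of rank one, with maximal ideal $\m=\m^2$ and fraction field $L$. Let
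\[
R=V\oplus\m\varepsilon\ \subset\ V[\varepsilon],\qquad\varepsilon^2=0.
\]
We show that $\K(\Proj R)$ is dualizable but not compactly generated.

The $V$-module $\m$ is flat, and $\m\otimes_V\m=\m$. So $\m\otimes_VR=\m[\varepsilon]$, and the $R$-module $V=R/\m\varepsilon$ has the flat resolution
\[
\cdots\xrightarrow{\varepsilon}\m[\varepsilon]\xrightarrow{\varepsilon}\m[\varepsilon]\xrightarrow{\varepsilon}R.
\]
For $i\geq2$, it follows that $\Tor_i^R(V,M)$ is the homology of $\varepsilon$ acting on $\m\otimes_VM$. In particular,
\begin{equation}\label{eq:almost}
\m\cdot\Tor_i^R(V,M)=\Tor_i^R(V,M)\qquad(i\geq2).
\end{equation}

Let $W=R^I$ be a product. The inclusion $\m^I\subset V^I$ has cokernel killed by $\m$, so it becomes invertible after applying $\m\otimes_V-$. Thus $\m\otimes_VW=(\m\otimes_VV^I)[\varepsilon]$, and $\Tor_i^R(V,W)=0$ for $i\geq2$. The ring $V$ has weak dimension one, and every $R$-module is an extension of two modules over the quotient $V$. Hence $W$ has flat dimension at most $2$, and Proposition \ref{prop:products} gives dualizability.

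Now let $M$ be of type $\FP$. Since $V$ is coherent, $\Tor_2^R(V,M)$ is finitely generated. It vanishes by \eqref{eq:almost} and Nakayama's lemma. Therefore $L\otimes_VM$ is a finitely generated free module over $L\otimes_VR=L[\varepsilon]$. So every bounded complex of modules of type $\FP$ becomes perfect over $L[\varepsilon]$.

Choose $0\neq t\in\m$, and let $C=(\cdots\xrightarrow{t\varepsilon}R\xrightarrow{t\varepsilon}R)$ in nonpositive degrees. After tensoring with $L$, the map $C\to H^0(C)$ becomes a quasi-isomorphism to the $L[\varepsilon]$-module $L$. This module is not perfect, so the map cannot factor through a perfect complex. Thus $R$ is not approximately coherent.
\end{example}

\subsection{Quivers with radical square zero}
Let $k$ be a field and let $\Gamma$ be a quiver of any cardinality, with source and target maps $s$ and $t$. Let $R_\Gamma$ be the $k$-algebra whose basis consists of the unit $1$, orthogonal idempotents $e_v$ for the vertices, and the arrows $\alpha$, with
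\[
\alpha=e_{s(\alpha)}\alpha e_{t(\alpha)},\qquad\alpha\beta=0.
\]
Write $R=R_\Gamma$, let $J$ be the span of the arrows, and put $S_v=e_vR/e_vJ$. As right modules,
\begin{equation}\label{eq:syzygy}
e_vJ=\bigoplus_{s(\alpha)=v}\alpha R\cong\bigoplus_{s(\alpha)=v}S_{t(\alpha)}.
\end{equation}
Iterating, we obtain a projective resolution $F$ of $S_v$ with
\begin{equation}\label{eq:paths}
F^{-m}=\bigoplus_pe_{t(p)}R,\qquad\Omega^mF=\bigoplus_pS_{t(p)},
\end{equation}
where $p$ runs through the paths of length $m$ starting at $v$.

Call $v$ \emph{finitary} if every vertex reachable from $v$, including $v$, is the source of only finitely many arrows. If $v$ is finitary, then $S_v$ is of type $\FP$ by \eqref{eq:paths}. Conversely, if $S_v$ is of type $\FP$, then the sum \eqref{eq:syzygy} is finite and its summands are of type $\FP$. By induction on the length of paths, $v$ is then finitary.

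\begin{theorem}\label{thm:quiver}
The category $\K(\Proj R_\Gamma)$ is compactly generated if and only if every infinite path $v_0\to v_1\to v_2\to\cdots$ in $\Gamma$ contains a finitary vertex.
\end{theorem}
\begin{proof}
Assume the condition on paths. We check Theorem \ref{thm:compact}(e). Let $P$ satisfy its hypothesis, so that in particular $P$ is acyclic. Suppose that $S_v\otimes P$ is not acyclic. Then $v$ is not finitary. By \eqref{eq:syzygy}, there is an arrow $v\to w$ such that $S_w\otimes P$ is not acyclic either. Repeating, we find an infinite path without finitary vertices, which is a contradiction.

Thus all the $S_v\otimes P$ are acyclic, and so are $J\otimes P$ and $(R/J)\otimes P$. The ring $R/J$ is von Neumann regular. Every module over it is therefore a filtered colimit of finitely generated free $R/J$-modules, and has acyclic tensor product with $P$. Any right $R$-module $N$ is an extension of the $R/J$-modules $N/NJ$ and $NJ$. So $N\otimes P$ is acyclic, and $P$ is contractible by Theorem \ref{thm:pure}.

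Conversely, assume that $\K(\Proj R)$ is compactly generated. Consider an infinite path with arrows $\alpha_i\colon v_{i-1}\to v_i$. Its initial segments define a subcomplex
\[
C=(\cdots\xrightarrow{\alpha_3}e_{v_2}R\xrightarrow{\alpha_2}e_{v_1}R\xrightarrow{\alpha_1}e_{v_0}R)
\]
of the resolution \eqref{eq:paths} of $S_{v_0}$. By Theorem \ref{thm:compact}(d), there is an $m$ such that the surjection
\[
\Omega^mC=e_{v_m}R/\alpha_{m+1}R\to S_{v_m}
\]
factors through a module $M$ of type $\FP$. So there are an element $x=xe_{v_m}\in M$ and a map $q\colon M\to S_{v_m}$ with $x\alpha_{m+1}=0$ and $q(x)\neq0$.

The module $M$ is generated by $x$ and finitely many elements of $\ker q$. These give an epimorphism $e_{v_m}R\oplus R^r\to M$. Its kernel $M'$ is of type $\FP$ and satisfies
\[
\alpha_{m+1}R\ \subseteq\ M'\ \subseteq\ e_{v_m}J\oplus R^r.
\]
By \eqref{eq:syzygy}, the left-hand module is a direct summand of the right-hand one, and hence of $M'$. Therefore $S_{v_{m+1}}\cong\alpha_{m+1}R$ is of type $\FP$, and $v_{m+1}$ is finitary.
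\end{proof}

\begin{example}
One vertex with infinitely many loops recovers, up to a direct factor $k$, the square-zero example of \cite{Nee}.

Next let $\Gamma$ have vertices $v$ and $w$, one loop at $v$, and infinitely many arrows $v\to w$. The condition of Theorem \ref{thm:quiver} fails for $\Gamma$ and holds for the opposite quiver. So approximate coherence is not left-right symmetric, even for semiprimary rings.
\end{example}

\begin{example}\label{ex:tree}
Let $T$ be a \emph{tree}, that is, a nonempty set of finite sequences of natural numbers closed under initial segments. Let $\Gamma_T$ have vertex set $T\sqcup\{\infty\}$. From each $v\in T$ draw one arrow to each immediate successor of $v$ in $T$, and countably infinitely many arrows to $\infty$.

No vertex of $T$ is finitary, and $\infty$ is a sink. Hence $\K(\Proj R_{\Gamma_T})$ is compactly generated if and only if $T$ is \emph{well-founded}, meaning that it has no infinite branch.
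\end{example}

\begin{remark}\label{rem:uniform}
For the derived category of right $R$-modules, the noetherian condition of \cite{Nee2} amounts to Theorem \ref{thm:compact}(b) with the extra requirement that $H^i(B)=0$ for $i<n-c$, where $c\geq0$ is independent of $C$. By the proof of that theorem, one can then take $m=c$ in (d).

Let $T$ be a well-founded tree containing arbitrarily long sequences. Apply the last part of the proof of Theorem \ref{thm:quiver} to a finite path of length $c+1$ in $T$. It shows that $m=c$ does not work in (d), whatever $c$ is. Thus compact generation does not imply the uniform condition.
\end{remark}

\appendix
\section{The complexity of the criterion}\label{app}

Ring structures on the set $\mathbb N$ form a Polish space. Familiar finiteness conditions, such as coherence, define Borel subsets of it. Compact generation does not.

\begin{theorem}
The rings $R$ on $\mathbb N$ for which $\K(\Proj R)$ is compactly generated form a coanalytic set which is complete under Borel reductions. In particular, no sentence of the infinitary language $L_{\omega_1\omega}$ of rings, and no first-order theory, characterizes compact generation of $\K(\Proj R)$, even among countable rings.
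\end{theorem}
\begin{proof}
We use Theorem \ref{thm:compact}(c). A pseudo-coherent complex $C$ is coded by a sequence of finite matrices, namely idempotents and differentials. A factorization of $C\to H^0(C)$ through a bounded complex of finitely presented modules is coded by finitely many further matrices.

A finitely presented module is of type $\FP$ if and only if it has partial resolutions of every finite length by finitely generated free modules. This is a Borel condition on the ring and the presentation. So the existence of the factorization in Definition \ref{def:approx} is a Borel condition on the pair $(R,C)$. Quantifying universally over $C$ gives a coanalytic set.

For completeness, take $k=\mathbb F_2$ in Example \ref{ex:tree}. Listing the vertices and arrows of $\Gamma_T$ in a fixed order gives a Borel map $T\mapsto R_{\Gamma_T}$ to rings on $\mathbb N$. The preimage of our set is the set of well-founded trees, which is complete coanalytic \cite[\S27.A]{Kec}. In particular our set is not Borel, whereas the models of an $L_{\omega_1\omega}$ sentence always form a Borel set \cite[\S16.C]{Kec}.
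\end{proof}

\begin{thebibliography}{99}

\bibitem{BG}
D.~J. Benson and K.~R. Goodearl, \emph{Periodic flat modules, and flat modules for finite groups}, Pacific J. Math. \textbf{196} (2000), 45--67.

\bibitem{BGH}
D. Bravo, J. Gillespie, and M. Hovey, \emph{The stable module category of a general ring}, 2014, arXiv:1405.5768.

\bibitem{Cha}
S.~U. Chase, \emph{Direct products of modules}, Trans. Amer. Math. Soc. \textbf{97} (1960), 457--473.

\bibitem{Ef1}
A.~I. Efimov, \emph{K-theory and localizing invariants of large categories}, 2024, arXiv:2405.12169.

\bibitem{Ef2}
A.~I. Efimov, \emph{Theorem of the heart for Weibel's homotopy $K$-theory}, 2026, arXiv:2603.08653.

\bibitem{IK}
S. Iyengar and H. Krause, \emph{Acyclicity versus total acyclicity for complexes over Noetherian rings}, Doc. Math. \textbf{11} (2006), 207--240.

\bibitem{Jor}
P. J{\o}rgensen, \emph{The homotopy category of complexes of projective modules}, Adv. Math. \textbf{193} (2005), 223--232.

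\bibitem{Kec}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, 1995.

\bibitem{Kel}
B. Keller, \emph{A remark on the generalized smashing conjecture}, Manuscripta Math. \textbf{84} (1994), 193--198.

\bibitem{Kra}
H. Krause, \emph{Smashing subcategories and the telescope conjecture -- an algebraic approach}, Invent. Math. \textbf{139} (2000), 99--133.

\bibitem{Lur}
J. Lurie, \emph{Higher algebra}, September 2017 version.

\bibitem{Nee}
A. Neeman, \emph{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. \textbf{174} (2008), 255--308.

\bibitem{Nee2}
A. Neeman, \emph{The categories $\mathcal T^c$ and $\mathcal T^b_c$ determine each other}, 2018, arXiv:1806.06471.

\end{thebibliography}

\end{document}
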